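# Phase ordering on diluted substrates is not classified by the critical temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the coarsening of the Ising model on deterministically diluted square lattices. It has been conjectured that growth is logarithmic when the substrate has a positive critical temperature, and a temperature-dependent power law when it does not. We prove that both statements fail. A carpet with $T_c>0$ has a power law with exponent of order $T$, and a network with $T_c=0$ grows logarithmically. A continuum of intermediate laws also occurs. On the standard Sierpinski carpet we prove logarithmic growth and obtain its exponent. On the carpets, the lower bounds on the growth hold at all large times and the matching upper bounds along a sequence of times.

## I. Introduction

A ferromagnet quenched to low temperature orders by growing domains. On an inhomogeneous substrate the domain walls must climb energy barriers to move. Barriers that scale as a power of the domain size should make the growth logarithmic in time [1]. Logarithmic barriers, as on percolation clusters [2], should give a power law with an exponent proportional to $T$.

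Burioni, Corberi and Vezzani [3] observed the first behavior on the Sierpinski carpet (SC) and the second on the gasket. Corberi, Lippiello, Burioni, Vezzani and Zannetti [4] found the same alternative in a random-bond model and proposed it as a general principle (see also [5]):

- **(C1)** If $T_c>0$, growth on an inhomogeneous substrate is logarithmic.
- **(C2)** If $T_c=0$, growth in the low-temperature regime before equilibration is a temperature-dependent power law.

The evidence consists of simulations and Arrhenius arguments. Barriers on hierarchical lattices have also been studied by real-space renormalization [6]. The rigorous results known to us concern the statics of carpets [7,8], relaxation times of finite graphs [9], and the pure square lattice [10]. They do not give a growth law after a quench on a fractal.

In this Article we derive such laws for a family of carpets. They confirm the exponent predicted in [3] for the SC, disprove (C1), and show that there are more than two dynamical classes. A second construction disproves (C2).

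Section II defines the model and proves a general bound on the excess free energy. Carpets are treated in Sec. III and the network with $T_c=0$ in Sec. IV. Section V states what remains open.

## II. The Ising model on a diluted lattice

The substrate is a finite connected subgraph $G=(V,E)$ of the square lattice, with
$$H=-\sum_{\langle ij\rangle\in E}\sigma_i\sigma_j .$$
This is the case $\epsilon=J_0$ of [4] with deterministic dilution, in units $2J_0=k_B=1$. We take $\beta=1/T\ge1$. If $F$ is the set of broken bonds, the Gibbs measure is $\mu\propto e^{-2\beta|F|}$.

For a growing sequence $G_N$ with magnetization per site $m$, we define $T_c$ as the supremum of the temperatures at which $\liminf_N\langle m^2\rangle>0$. The positive constants $c,C$ depend only on the sequence of substrates and may change from line to line.

### A. Equilibrium inequalities

Let $P_p$ be the percolation measure in which bonds are closed independently with probability $p=2e^{-2\beta}$. By the random-cluster representation [11], $F$ is stochastically dominated by the set of closed bonds:
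$$\mu(\mathcal E)\le P_p(\mathcal E)\quad\text{for every event $\mathcal E$ increasing in $F$.}\tag{1}$$
This also holds in a region whose exterior is frozen to $-1$, since the exterior can be merged into one vertex. In the other direction [11], $\langle\sigma_i\sigma_j\rangle$ is at most the probability that $i$ and $j$ are connected when bonds are closed with probability $e^{-2\beta}$.

If $\mu_Y$ is the Gibbs measure with the bonds in $Y$ deleted, then
$$\mu\le2^{|Y|}\mu_Y .\tag{2}$$
Indeed, $\mu/\mu_Y=e^{-2\beta|F\cap Y|}/\mu_Y(e^{-2\beta|F\cap Y|})$. The denominator is at least $\mu_Y(F\cap Y=\emptyset)$, which is at least $2^{-|Y|}$ by Griffiths' inequality.

### B. Time evolution

Spins follow heat-bath Glauber dynamics with unit rate, starting from infinite temperature. This dynamics preserves the order between configurations and between boundary conditions. Let $\nu_t$ be the law at time $t$, and let $K$ denote relative entropy. The excess energy and excess free energy per site are
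$$e(t)=\frac{\nu_t(H)-\mu(H)}{|V|},\qquad f(t)=\frac{T\,K(\nu_t|\mu)}{|V|}.$$
Our bounds are uniform in large $N$. They therefore hold for any subsequential limit $N\to\infty$, which we denote by the same symbols.

Reference [4] measures the growth by $1/e(t)$. We use
$$L(t)=1/f(t),$$
which is monotone in time. At low temperature the two agree within a constant factor until they reach a size of order $e^\beta$, because
$$f-Ce^{-\beta}\le e\le2f+Ce^{-\beta}.\tag{3}$$

To see this, note that a configuration is determined by $F$ and one spin, and that the binary entropy of $x$ is at most $\beta x+e^{-\beta}$. Hence $T$ times the entropy per site is at most $2e^{-\beta}$ plus half the energy per site above the ground state. In equilibrium that energy is $O(e^{-2\beta})$ by (1). Since $f$ equals $e$ minus $T$ times the excess entropy per site, (3) follows.

### C. A bound on the excess free energy

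A graph has *cutwidth* at most $\chi$ if its sites can be ordered so that at most $\chi$ bonds join any initial segment to the rest.

**Lemma 1.** *Suppose that removing a set $X$ of sites leaves components with at most $v$ sites and cutwidth at most $\chi$. Then*
$$f(t)\le9\left(\frac{|X|}{|V|}+e^{-t/\Gamma}\right),\qquad\Gamma=C\beta v^2e^{(4\chi+8)\beta}.$$

*Proof.* Given the spins on $X$, the components are independent under $\mu$. Each has relaxation time at most $Cve^{(4\chi+8)\beta}$, by the canonical-path bound of [9]. Boundary fields cancel in that argument.

The inverse logarithmic Sobolev constant of a reversible chain is at most its relaxation time multiplied by $C(1+\ln\pi_{\min}^{-1})$, where $\pi_{\min}$ is the smallest stationary probability [12]. Here $\ln\pi_{\min}^{-1}\le9\beta v$. The inequality tensorizes over the components, so the relative entropy conditional on $X$ is at most $-\Gamma\,dK/dt$.

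Each spin takes either value with conditional probability at least $e^{-9\beta}$. The marginal on $X$ thus contributes at most $9\beta|X|$, and $K(0)\le9\beta|V|$. Integrating $K\le9\beta|X|-\Gamma\,dK/dt$ gives the claim. ∎

## III. Generalized Sierpinski carpets

### A. Space of parameters

Fix odd integers $b_k\ge3$. A *cell* of level $0$ is a $2\times2$ block of sites. A cell of level $k$ is obtained by placing cells of level $k-1$ on some positions of a $b_k\times b_k$ array and keeping all nearest-neighbor bonds. The graph $G_N$ is a cell of level $N$. We consider two patterns.

- **Thin carpets.** Only the outer ring of the array is occupied. The choice $b_k\equiv3$ gives the SC.
- **The notched carpet.** Here $b_k=2\lceil\exp(2^k)\rceil+1$. The five outermost rings are occupied, except that the middle row and middle column contain only their two end cells. Each side is thus five cells thick, with a notch of thickness one at its middle.

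Let $d_k$ be the side of a level-$k$ cell and $V_k$ its number of sites. Put
$$r_k=2^{k+1},\qquad\Lambda_k=V_k/2^k .$$
Three properties follow by induction.

- A level-$k$ cell has $r_k$ *full lines* in each direction, that is, rows or columns with no missing site. They are placed symmetrically.
- Each of its two central lines crosses exactly $r_k$ bonds.
- A line of level-$k$ cells contains, along each edge, a line of level-$j$ cells of the same length, for every $j<k$.

We call a carpet *admissible* if it is the notched carpet, or if it is thin and $\sum_k2^{-k}\ln b_k<\infty$. In both cases $V_n\le e^{C2^n}$.

**Theorem 1.** *Admissible carpets have $T_c>0$. All other thin carpets have $T_c=0$.*

**Theorem 2.** *On an admissible carpet there is $T_0>0$ such that the following hold for $T<T_0$.*

*(a) $L(t)\ge c\Lambda_n$ whenever $T\ln t\ge C2^n$.*

*(b) If $T\ln t_n=2^{n-5}$, then*
$$\sum_n\frac{\Lambda_n}{L(t_n)}=\infty .$$
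*In particular, $L(t_n)\le n^2\Lambda_n$ for infinitely many $n$.*

For the SC, $T_c>0$ was proved by Vezzani [7]. Part (b) is an averaged bound on the coarsening rate, like those of Kohn and Otto [13], although the method is different.

In Secs. III B and III C the carpet is admissible and $\beta$ is large.

### B. Crossings

A *domino* is the union of two adjacent cells of the same level. It is *good* if unbroken bonds cross it lengthwise and cross each of its two cells in both directions. Otherwise it is *bad*.

Orthogonal crossings of a rectangle meet. Hence a family of good dominoes linked through shared cells has all its crossings connected, and of one sign.

Let $q_k$ be the $P_p$-probability that a level-$k$ domino is bad, with closed bonds regarded as broken. We bound it by a recursion of the kind used for percolation on carpets [8].

**Lemma 2.** $q_k\le(Cp)^{r_k}$.

*Proof.* We have $q_0\le Cp^2$. By symmetry, $q_k$ is at most three times the probability that the lengthwise crossing fails.

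In a thin carpet, this failure requires a bad level-$(k-1)$ domino in the top row and another in the bottom row. Thus $q_k\le12b_k^2q_{k-1}^2$. Iterating,
$$2^{-k}\ln q_k\le\ln q_0+\sum_j2^{-j}\ln(12b_j^2),$$
which proves the claim.

In the notched carpet, consider the two top rows of level-$(k-1)$ cells. The two notches divide them into three stretches. These rows contain a lengthwise crossing if:

- the four dominoes linking the two rows across each notch are good; and
- in each stretch, one of the two rows has only good dominoes.

The two bottom rows behave in the same way, independently. Therefore
$$q_k\le3\left(8q_{k-1}+3b_k^2q_{k-1}^2\right)^2 .$$
If $b_k^2q_{k-1}\le1$, this gives $q_k\le Cq_{k-1}^2$. Since $b_k\le e^{C2^k}$, the condition and the claim follow together by induction for small $p$. ∎

For $n\ge5$, we call a level-$n$ cell *ordered* if all its dominoes of level $n-4$ are good. Their common sign is the sign of the cell.

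### C. Traps

We now find regions that keep their sign even when all outside spins oppose them.

Let $Q=[0,d_n]^2$ be a cell of level $n\ge5$, and put $w=r_{n-2}=2^{n-1}$. The *trap* of $Q$ is the set $D$ of its sites in the square $[d_{n-1}/2,\,3d_{n-1}/2]^2$. It consists of three quadrants of level-$(n-1)$ cells in a thin carpet, and four in the notched carpet. The set $\partial D$ of bonds leaving it has $6w$ or $8w$ elements, respectively.

Let $\mu_D$ and $\mu_D^-$ be the Gibbs measures on $D$ with free and minus boundary conditions.

**Lemma 3.** *There is an increasing event $A^+$ of the spins in $D$, with spin reversal $A^-$, having two properties.*

*(i) Let $j\le n-3$. If all level-$j$ dominoes of $Q$ are good and have sign $s$, then $A^s$ holds and $A^{-s}$ fails.*

*(ii) Let $\Pi$ be the set of configurations in $A^+$ that can leave $A^+$ by one flip. Then*
$$\mu_D^-(\Pi)\le\exp\left(-2\beta|\partial D|-\beta w/2+Cw\right).\tag{4}$$

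*Proof for the notched carpet.* The center of $D$ is a $10\times10$ block of level-$(n-2)$ cells. Let $A^+$ be the event that no minus path crosses this block from left to right. Under the hypothesis of (i), the block has crossings of sign $s$ in both directions, which proves (i).

Take a configuration in $\Pi$, and let the flip of $x$ create a minus crossing. Suppose that some row of cells, and some column of cells not containing $x$, have only good dominoes. The vertical crossing of that column meets the new minus crossing at a site other than $x$, so it is minus. The horizontal crossing of the row meets it and is also minus. This contradicts $A^+$.

Hence all ten rows, or at least nine columns, contain a bad domino. By (1) and Lemma 2, $\mu_D^-(\Pi)\le Cq_{n-2}^9\le(Cp)^{9w}$, which implies (4).

*Proof for thin carpets.* The boundary of $D$ bisects six cells of level $n-2$. We call the six halves inside $D$ *gates*. To each gate we add a minus vertex $o$, representing the exterior, to which its $w$ bonds in $\partial D$ are attached. The side opposite to $o$ is the *back row*. The line of level-$(n-3)$ cells along the back row is the *strip*.

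A gate contains three families of full lines, each consisting of bond-disjoint paths:

- $w$ *long* lines, which join $o$ to the back row;
- $b_{n-2}w/2\ge3w/2$ *short* lines, which cross the strip;
- $w/2$ lines that run along the strip. Of these, $w/4$ *front* lines lie on the side of its midline facing $o$, and $w/4$ *rear* lines lie on the other side.

Let $A^+$ be the event that in no gate does a minus path join a neighbor of $o$ to the back row.

Under the hypothesis of (i), a path of sign $s$ runs along each strip and blocks paths of the opposite sign. Another runs along an edge of the bisected cell and joins a neighbor of $o$ to the back row. This proves (i).

*Cutsets forced by $\Pi$.* Assume $A^+$. In each gate, the boundary of the minus cluster of $o$ consists of broken bonds. It contains a minimal cutset $\gamma$ separating $o$ from the back row. This cutset splits the gate into connected sets $U\ni o$ and $U'$, with the back row in $U'$. It cuts every long line, so $|\gamma|\ge w$.

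Now suppose that flipping $x$ creates a minus path $\pi$ from $o$ to the back row of some gate. Before the flip, $x$ is the only plus site of $\pi$. So the cutset $\gamma$ of that gate contains a bond at $x$. There are two cases.

*Case 1: $x$ lies behind the midline of the strip.* If $\gamma$ cuts every front line, then $|\gamma|\ge w+w/4$.

Otherwise, let $\lambda$ be an uncut front line. The bond of $\gamma$ at $x$ has an endpoint in $U$, lying on or behind $\lambda$. A path in $U$ from this endpoint to $o$ must meet $\lambda$, so $\lambda\subset U$. Every short line joins $\lambda$ to the back row and is therefore cut. Hence $|\gamma|\ge3w/2$.

*Case 2: $x$ lies in front of the midline.* The part of $\pi$ after $x$ is minus and meets every rear line. Its minus cluster in the gate differs from that of $o$. The boundary of this cluster contains a minimal cutset $\gamma'$ separating it from $o$, which is broken and disjoint from $\gamma$.

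Either $\gamma'$ cuts every rear line, or some uncut rear line lies on the side of the cluster. In the latter case $\gamma'$ cuts every long line. In both situations $|\gamma'|\ge w/4$.

Thus, on $\Pi$, the broken bonds contain at most seven disjoint minimal cutsets of gates, with total size at least $6w+w/4$.

*Counting cutsets.* A minimal cutset is a simple cycle of the planar dual, which we open at the outer face if it passes there. Assign level $k$ to the face formed by the hole of a level-$k$ cell, and level $0$ to the other bounded faces. A face of level $k$ has at most $4d_k=8b_1\cdots b_k$ sides.

A hole of level $k$ is surrounded within its cell by $r_{k-1}=2^k$ disjoint circuits made of full lines. A dual path of length $\ell$ through distinct bounded faces therefore visits at most $1+\ell2^{-k}$ faces of level at least $k$. The logarithm of the product of their numbers of sides is at most
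$$\ell\ln8+\sum_{k\le n-2}(1+\ell2^{-k})\ln b_k\le C(\ell+w).$$
A random walk on the dual, started across a uniformly chosen bond, follows each such path with probability at least $e^{-C(\ell+w)}$. So there are at most $e^{C(\ell+w)}$ minimal cutsets of size $\ell$.

By (1),
$$\mu_D^-(\Pi)\le\sum_{\ell\ge25w/4}e^{C(\ell+w)}p^\ell\le e^{Cw}e^{-25\beta w/2}.$$
This is (4), since $|\partial D|=6w$. ∎

Next we turn (4) into a lifetime. Let $\theta(\eta)$ be the probability that the dynamics in $D$, with minus exterior and started from $\eta$, leaves $A^+$ within the time $t_{n+1}=e^{\beta w/8}$.

Comparing weights gives $\mu_D\le e^{2\beta|\partial D|}\mu_D^-$. In the stationary process, the rate of exits from $A^+$ is at most $|D|\mu_D^-(\Pi)$. Hence
$$\mu_D(\theta\,1_{A^+})\le e^{2\beta|\partial D|}\,t_{n+1}|D|\,\mu_D^-(\Pi)\le e^{-\beta w/4}.$$

Call a trap *fragile* if its configuration, or the spin reversal of it, lies in $A^+$ and has $\theta>e^{-\beta w/8}$. By Markov's inequality, this has $\mu_D$-probability at most $2e^{-\beta w/8}$. Deleting the boundary bonds of $j$ traps of level $n$ makes them independent, so (2) gives
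$$\mu(\text{$j$ given traps are all fragile})\le\left(2^{8w+1}e^{-\beta w/8}\right)^j\le e^{-\beta wj/10}.\tag{5}$$

### D. The critical temperature

*Proof of Theorem 1.* Write $Q_n(x)$ for the level-$n$ cell containing $x$.

On an admissible carpet, the probability that $Q_5(x)$ has a broken bond, or that some $Q_n(x)$ is not ordered, is at most
$$2V_5p+\sum_{n\ge5}2V_nq_{n-4}.$$
This is below $1/10$ for large $\beta$. By Lemma 3(i), consecutive ordered cells have the same sign. Thus $\sigma_x$ equals the sign of $G_N$ with probability at least $9/10$, and $\langle\sigma_x\sigma_y\rangle\ge3/5$ for all $x,y$.

Now take a thin carpet with $\sum2^{-k}\ln b_k=\infty$ and any $T>0$. Close bonds with probability $e^{-2\beta}$, and let $h_k>0$ be the probability that a level-$k$ cell has no open horizontal crossing. It suffices to block one non-corner cell in its top row and one in its bottom row, so
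$$h_k\ge\left[1-(1-h_{k-1})^{b_k-2}\right]^2 .$$

If $(b_k-2)h_{k-1}$ were bounded, we would have $h_k\ge[a(b_k-2)h_{k-1}]^2$ for some $a>0$. Then $2^{-k}\ln h_k\to+\infty$, which is impossible. So $b_Nh_{N-1}\to\infty$ along a subsequence.

For these $N$, both arcs of the top-level ring between two uniformly chosen sites contain a blocked cell with probability tending to one. Hence $\langle m^2\rangle\to0$ along the subsequence. ∎

### E. The growth law

*Proof of Theorem 2(a).* The central lines of the level-$k$ cells form a square grid. Call the set of sites in one of its squares a *tile* of level $k$. A tile has at most $V_k$ sites.

A level-$k$ tile is a union of level-$(k-1)$ tiles, arranged within a cross whose arms have bounded width. Adjacent ones are joined by at most $r_{k-1}$ bonds. Order them arm by arm and slice by slice. The maximal cutwidths then satisfy $\chi_k\le\chi_{k-1}+Cr_k$, so $\chi_n\le C2^n$.

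Let $X$ consist of the endpoints of the bonds crossed by the level-$n$ grid. Then $|X|/|V|\le4r_n/V_n$, and Lemma 1 applies with $\Gamma\le e^{C\beta2^n}$. After increasing $C$, the condition $t\ge e^{C\beta2^n}$ gives $e^{-t/\Gamma}\le1/V_n$. Hence $f(t)\le C/\Lambda_n$. ∎

*Proof of Theorem 2(b).* The idea is that too small an excess free energy would pass the sign of each cell unchanged to all higher levels. That would order the system at a fixed time.

Suppose that, among $M$ objects, any $j$ given ones are all defective with $\mu$-probability at most $\delta^j$. The number $Z$ of defective objects then satisfies $\mu(\delta^{-Z/2})\le(1+\sqrt\delta)^M$. The entropy inequality $\nu(g)\le K(\nu|\mu)+\ln\mu(e^g)$ gives
$$\tfrac12\ln(1/\delta)\,\nu_t(Z)\le\beta|V|f(t)+M\sqrt\delta .\tag{6}$$

We apply (6) to fragile traps of level $n$, using (5). We also apply it to bad dominoes of level $n-4$, split into four classes of disjoint dominoes, using (1) and Lemma 2. In both cases we may take $\delta=e^{-c\beta2^n}$.

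Let $x$ be a uniformly chosen site, and let $\mathcal F_n$ be the event that one of the following occurs:

- $Q_n(x)$ is not ordered at time $t_n$;
- its trap is fragile at time $t_n$;
- it is ordered with sign $s$ at time $t_n$, but its trap is not in $A^s$ at time $t_{n+1}$.

There are $|V|/V_n$ cells of level $n$, so (6) bounds the probabilities of the first two alternatives. If neither occurs, the trap starts in $A^s$ by Lemma 3(i). By monotonicity, the worst case is then an exterior frozen to $-s$, so the third alternative has probability at most $e^{-\beta w/8}$. Altogether,
$$\Pr(\mathcal F_n)\le C\Lambda_nf(t_n)+e^{-c\beta2^n}.\tag{7}$$

If neither $\mathcal F_n$ nor $\mathcal F_{n+1}$ occurs, the sign of $Q_{n+1}(x)$ at time $t_{n+1}$ equals that of $Q_n(x)$ at time $t_n$. Indeed, Lemma 3(i) with $j=n-3$ shows that opposite signs would put the trap of $Q_n(x)$ outside $A^s$ at time $t_{n+1}$.

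Fix $n_0\ge5$ and take $n_0<n_1\le N$. Choose a level-$n_1$ cell uniformly, and then two independent uniform sites $x,y$ in it. With probability at least
$$1-2\sum_{n=n_0}^{n_1}\Pr(\mathcal F_n),$$
the cells $Q_{n_0}(x)$ and $Q_{n_0}(y)$ are both ordered at time $t_{n_0}$ and have the same sign.

As $n_1\to\infty$, the distance between $x$ and $y$ diverges in probability. Information propagates at finite speed, so the states of these two cells at the fixed time $t_{n_0}$ become independent, uniformly in $N$. Each state is symmetric under spin reversal. The probability above is therefore at most $1/2+o(1)$.

Hence $\sum_{n=n_0}^{n_1}\Pr(\mathcal F_n)\ge1/5$ for some $n_1$ and all $N\ge n_1$. Insert (7) and let $N\to\infty$. The tails of $\sum\Lambda_nf(t_n)$ do not tend to zero, so the series diverges. ∎

### F. Summary of the results for the carpets

All the following substrates have $T_c>0$. The statements hold at every fixed $T<T_0$, with limits taken as $t\to\infty$.

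**i) Sierpinski carpet.** Here $\Lambda_n=4^{n+1}$. Thus $L(t)\ge c(T\ln t)^2$ at all large times, and
$$\liminf\frac{\ln L(t)}{\ln\ln t}=2 .$$
This agrees with [3]. The linear size $R\sim(\ln t)^{\ln3/\ln2}$ predicted there corresponds to a wall density $R^{(\ln2-\ln8)/\ln3}\sim(\ln t)^{-2}$.

**ii) Thin carpets with $b_k=2\lceil\exp(2^{\alpha k})\rceil+1$, $0<\alpha<1$.** Here $\ln\Lambda_n$ is of order $2^{\alpha n}$, so
$$c\le\liminf\frac{\ln L(t)}{(T\ln t)^\alpha}\le C .$$
These laws belong to neither of the two conjectured classes.

**iii) Notched carpet.** Here $\ln\Lambda_n$ is of order $2^n$, so
$$cT\le\liminf\frac{\ln L(t)}{\ln t}\le CT .$$
This is the power law that [4] associates with $T_c=0$.

Items ii) and iii) disprove (C1). The contradiction needs only the bound valid at all large times. By (3), it also holds for the excess energy in the limit $T\to0$ at fixed $T\ln t$.

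## IV. A weak network with logarithmic growth

When $T_c=0$, the growth law refers to the stage before equilibration, whose duration diverges as $T\to0$. We therefore fix $B=T\ln t$ and let $T\to0$ after $N\to\infty$. In this limit, (C2) predicts that $e$ decays exponentially in $B$. Our counterexample uses compact inclusions, as in the Griffiths mechanism for slow relaxation [14].

### A. The network

A *diamond* of radius $\ell$ is the graph on $\{|x|+|y|\le\ell\}$. A *bead* of radius $\ell$ is a horizontal chain of $2\ell+1$ sites, with a plaquette and a diamond of radius $\ell$ on each side of its middle site. On each side, one bond joins the middle site to a corner of the plaquette. A second bond joins another corner to a tip of the diamond.

Let $G_1$ be a bead of radius $2$. To form $G_k$, join end to end four copies of $G_{k-1}$, a bead of radius $2^k$, and four more copies of $G_{k-1}$. Then $G_N$ contains $8^{N-k}$ beads of radius $2^k$, and its number of sites is of order $8^N$.

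Any stretch of this necklace can be detached by cutting two bonds, so it is *weak* in the sense of [4]. Correlations across a length $d$ of the chain are at most $(\tanh\beta)^d$. Thus $T_c=0$.

**Theorem 3.** *For $B\ge C$ and $t=e^{B/T}$,*
$$cB^{-3}\le\liminf_{T\to0}e(t)\le\limsup_{T\to0}e(t)\le CB^{-2}.$$

### B. Ordering of a diamond

**Lemma 4.** *The zero-temperature dynamics of an isolated diamond almost surely reaches a uniform state.*

*Proof.* Call a set *stable* if each of its sites has a strict majority of its neighbors in the set.

In a connected component of a stable set, a site maximizing $x+y$ has no upper or right neighbor in the set. At any site with $x+y<\ell$, at least half of the neighbors are of these two kinds. So the component touches the side $x+y=\ell$, and by symmetry all four sides. By planarity, any two nonempty stable sets intersect.

From any configuration, flip minus spins to plus for as long as this does not raise the energy. The remaining minus set is stable. If it is nonempty, next flip plus spins to minus in the same way. The remaining plus set is stable and disjoint from the first, so it is empty. A uniform state is thus accessible from every configuration, and uniform states are absorbing. ∎

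### C. The growth law

*Proof of Theorem 3.* For the upper bound, let $\ell=2^n$. From every bead of radius larger than $\ell$, remove the chain, the plaquettes, and the diamond sites on a square grid of mesh $\ell$. Also remove the two ends of the chain in each copy of $G_n$. The removed fraction is at most
$$C8^{-n}+C\sum_{k>n}8^{-k}4^k/\ell\le C\ell^{-2}.$$
The remaining components have at most $C\ell^3$ sites. Ordering them column by column gives cutwidth at most $C\ell$. Lemma 1 yields $f(t)\le C\ell^{-2}$ once $B\ge C\ell$. Choose $\ell$ of order $B$ and use (3).

For the lower bound, consider a bead whose radius $\ell$ is the smallest power of two exceeding $B+2$. By Lemma 4 and symmetry, there is a time $t_0=t_0(\ell)$ at which an isolated zero-temperature diamond is all plus with probability at least $1/4$. As $T\to0$, all updates in the bead up to time $t_0$ follow the zero-temperature rule with probability tending to one.

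With probability $2^{-8}$, the upper plaquette starts all plus and the lower one all minus. Both are then frozen under that rule, since each of their sites has at most one outside neighbor. The upper diamond sees a fixed plus spin and dominates an isolated diamond. The reverse holds for the lower one. Hence, with probability at least $2^{-12}-o(1)$, the two diamonds are uniform and of opposite signs at time $t_0$.

It remains to show that they keep spins of opposite signs until time $t$. By monotonicity, we may freeze the outside neighbor of the plus diamond to minus. The all-plus state then has equilibrium probability at least $c_\ell e^{-2\beta}$.

Before losing all its plus spins, the diamond must pass through a state in which exactly half of a fixed inscribed $\ell\times\ell$ square is plus. Such a state has at least $\ell/2$ broken bonds. Indeed, if the square has uniform rows of both signs, every column has a broken bond. Otherwise at least $\ell/2$ rows are not uniform.

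These states have total equilibrium probability at most $C_\ell e^{-\beta\ell}$. By stationarity, the probability of reaching them by time $t$ is at most $C_\ell\,t\,e^{-\beta(\ell-2)}$, which tends to zero. The same argument applies to the minus diamond.

The bead therefore contains a broken bond at time $t$ with probability at least $2^{-12}-o(1)$, uniformly in its surroundings. There are at least $c\ell^{-3}$ such beads per site, and the equilibrium density of broken bonds vanishes as $T\to0$. ∎

In this limit, the length $1/e$ of [4] lies between constant multiples of $(T\ln t)^2$ and $(T\ln t)^3$. This disproves (C2).

## V. Conclusions and perspectives

Logarithmic growth and temperature-dependent power laws both occur with $T_c>0$, together with a continuum of laws between them. Logarithmic growth also occurs with $T_c=0$. The existence of a phase transition therefore does not determine the dynamical class.

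The proofs show why. Long-range order depends on whether large walls have a large cost in free energy. Growth at time $t$ depends on how many sites must be removed to leave pieces of cutwidth of order $T\ln t$. On the notched carpet, wall energies diverge but only as the logarithm of the enclosed volume. On the necklace, bounded cuts at all scales coexist with inclusions whose barriers grow algebraically.

Several questions are not settled here. On the carpets, the upper bound on $L$ is proved only in the summed form of Theorem 2(b). It concerns the free energy, and (3) does not transfer it to the energy as $t\to\infty$ at fixed $T$. The counterexamples are hierarchical but not exactly scale invariant, so the conjecture may still hold for exactly self-similar fractals. Finally, the Huse–Henley law for independent random bonds is not proved here, since it requires traps created by the disorder rather than by the geometry.

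## References

[1] D. A. Huse and C. L. Henley, Phys. Rev. Lett. **54**, 2708 (1985).

[2] C. L. Henley, Phys. Rev. Lett. **54**, 2030 (1985); R. Rammal and A. Benoit, Phys. Rev. Lett. **55**, 649 (1985).

[3] R. Burioni, F. Corberi and A. Vezzani, *Topological regulation of activation barriers on fractal substrates*, arXiv:1302.7154.

[4] F. Corberi, E. Lippiello, R. Burioni, A. Vezzani and M. Zannetti, *Phase ordering in disordered and inhomogeneous systems*, arXiv:1506.01199.

[5] F. Corberi, *Coarsening in inhomogeneous systems*, arXiv:1504.00104.

[6] C. Monthus and T. Garel, *Dynamical barriers of pure and random ferromagnetic Ising models on fractal lattices*, arXiv:1304.2134.

[7] A. Vezzani, J. Phys. A **36**, 1593 (2003).

[8] T. Kumagai, *Percolation on pre-Sierpinski carpets*, in *New Trends in Stochastic Analysis* (World Scientific, 1997); M. Shinoda, J. Appl. Probab. **39**, 1 (2002).

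[9] N. Berger, C. Kenyon, E. Mossel and Y. Peres, Probab. Theory Relat. Fields **131**, 311 (2005).

[10] R. Gheissari and A. Sly, arXiv:2605.08052; S. Ganguly and R. Gheissari, arXiv:2611.31180.

[11] G. Grimmett, *The Random-Cluster Model* (Springer, 2006), Chaps. 1 and 3.

[12] P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab. **6**, 695 (1996).

[13] R. V. Kohn and F. Otto, Commun. Math. Phys. **229**, 375 (2002).

[14] M. Randeria, J. P. Sethna and R. G. Palmer, Phys. Rev. Lett. **54**, 1321 (1985).
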